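\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\allowdisplaybreaks

\begin{document}

\title{The exact quasi-Keplerian motion in the Bardeen spacetime and the effect of the magnetic charge on every bound orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An exact quasi-Keplerian solution is derived for every bound orbit of a test particle outside the Bardeen black hole. The periastron advance and the orbital period are given in closed form at every post-Newtonian order, in terms of the orbital energy and angular momentum. The magnetic charge $g$ first changes the period at the third order. Without any approximation, it is proved that at fixed constants of motion the charge strictly reduces both the advance and the period, and that their derivatives with respect to $g^2$ alternate in sign to all orders. The proof extends to the rotating Bardeen black hole, where it covers the radial period and the ratio of the polar to the radial frequency for any spin, eccentricity and inclination.
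\end{abstract}

\maketitle

\section{Introduction}

Regular black holes have horizons but no curvature singularity. The earliest model is due to Bardeen~\cite{Bardeen}. It was later interpreted as a magnetic monopole in nonlinear electrodynamics~\cite{ABG} and given a rotating version~\cite{Bambi}. The precession and the period of a bound orbit are basic quantities by which such a model can be compared with the Schwarzschild and Kerr black holes.

The orbits of the Bardeen black hole have been studied by several methods. Zhou et al.\ classified them with the effective potential~\cite{Zhou}, and Gao and Deng examined the precessing and periodic ones~\cite{Gao}. Isomura et al.\ found that the charge lowers the periastron shift in the weak field~\cite{Isomura}. Recently Huang and He approximated the strong-field orbits by elliptic integrals, freezing a charge-dependent factor at the periastron~\cite{Huang}.

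In the post-Newtonian (PN) approximation, bound motion is usually written in the quasi-Keplerian form~\cite{DD,DS,MGS}, which has reached the 5PN order for equatorial Kerr geodesics~\cite{Kerr5PN}. All-order expansions of the radial action are also known~\cite{KP,Bini}. For the Bardeen black hole, Li, Yang and Lin~\cite{LYL} obtained the quasi-Keplerian solution at the 2PN order. They found that at this order the charge reduces the periastron advance and leaves the period unchanged. These results do not tell whether the period depends on the charge at all, or whether the sign of the effect persists in the strong field.

In this work we remove the PN truncation and answer both questions. Our main result is that the periastron advance and the period of every bound orbit are strictly completely monotone functions of $g^2$. We prove it together with its counterpart for the rotating black hole. We use Darwin's type of anomaly~\cite{Darwin} and the contour method of Sommerfeld, as applied in Ref.~\cite{DS}. The idea that the location of the zeros of a polynomial controls the monotonicity of a period appears in the work of Schaaf~\cite{Schaaf}, where the variable is the energy.

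Section~\ref{sec:2} reduces the radial equation to a quintic with real roots. Section~\ref{sec:3} derives the exact solution and the PN series. Section~\ref{sec:4} proves the monotonicity, and Sec.~\ref{sec:5} collects the results.

\section{The exact radial equation in Bardeen spacetime}\label{sec:2}

With $G=c=1$, the metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2mr^2}{(r^2+g^2)^{3/2}},
\end{equation}
and it has a horizon for $g^2\le16m^2/27$. Let $\cE$ and $\cJ>0$ be the orbital energy and angular momentum per unit rest mass, and put
\begin{equation}
\gamma=1+\cE,\qquad \varepsilon=\gamma^2-1,\qquad q=g^2,\qquad w=1/r,\qquad \mu=\frac{2mw}{(1+qw^2)^{3/2}} .
\end{equation}
Then $f=1-\mu$, and the geodesic equations in the orbital plane are
\begin{equation}
d\phi=\frac{\cJ\,|dw|}{\sqrt U},\qquad dt=\frac{\gamma\,|dw|}{w^2f\sqrt U},\qquad U=\gamma^2-f\,(1+\cJ^2w^2).\label{geo}
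\end{equation}
Throughout, a \emph{bound orbit} has $0<\gamma<1$ and oscillates between two simple zeros $w_1<w_2$ of $U$ outside the outer horizon. Stable orbits of constant radius are included as the case $w_1=w_2$, $U''<0$. We write $\Phi$ and $T$ for the azimuth and the coordinate time accumulated in one radial cycle.

We introduce
\begin{equation}
x=(r^2+q)^{-1/2},\qquad s=1-qx^2,\label{xs}
\end{equation}
so that
\begin{equation}
w^2=x^2/s,\qquad dw=s^{-3/2}dx,\qquad \mu=2mxs .
\end{equation}
With $\kappa=\cJ^2-q$, the radial function becomes rational:
\begin{equation}
U=\varepsilon+2mx(1+\kappa x^2)-\frac{\cJ^2x^2}{s}=\frac{P(x)}{s},\label{quintic}
\end{equation}
where $P$ is a polynomial of degree five when $g>0$.

Let $x_1\le x_2$ be the turning points, and let $x_h\le x_c$ be the zeros of $f=1-2mx+2mqx^3$ in $(0,1/g)$. The third zero of $f$ is $-x_h-x_c$. We have $U<0$ just beyond $x_2$, while $U(x_h)=\gamma^2>0$. This is impossible for a concave $U$, so $\kappa>0$. Moreover $P(\pm1/g)=-\cJ^2/q<0$, and $P\to+\infty$ as $x\to-\infty$. Hence all five roots of $P$ are real:
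\begin{equation}
x_5<-1/g<0<x_1\le x_2<x_3<x_h\le x_c<x_4<1/g .\label{order}
\end{equation}
For $g=0$ the roots $x_4$, $x_5$ and $x_c$ are absent, and the formulas below remain valid.

The two smallest positive roots define the orbital elements as algebraic functions of $\cE$ and $\cJ$:
\begin{equation}
x_{1}=\frac{1-e}{p},\qquad x_2=\frac{1+e}{p},\qquad a_\rho=\frac{p}{1-e^2}.\label{elements}
\end{equation}
Write $P=SC$ with $S=(x-x_1)(x_2-x)$. Comparing the coefficients of $x^0$, $x^1$, $x^4$ and $x^5$ gives
\begin{equation}
C(x)=(1-\gamma^2)\,a_\rho p\Big[1+2\Big(a_\rho-\frac{m}{1-\gamma^2}\Big)x\Big]+2mq\kappa\,x^2\Big(x+\frac2p\Big).\label{C}
\end{equation}

\section{The quasi-Keplerian motion to all PN orders}\label{sec:3}

\subsection{The exact solution}

We define the true anomaly $v$ and the eccentric anomaly $u$ by
\begin{equation}
x=\frac{1+e\cos v}{p}=\frac1{a_\rho(1-e\cos u)} .
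\end{equation}
Since $|dx|/\sqrt S=dv$, Eq.~(\ref{geo}) becomes
\begin{equation}
\frac{d\phi}{dv}=A(x)=\frac{\cJ}{s\sqrt C},\qquad \frac{dt}{dv}=\frac{B(x)}{x^2},\qquad B(x)=\frac{\gamma}{f\sqrt C}.
\end{equation}
Expand $A=\sum A_kx^k$ and $B=\sum B_kx^k$. If $\sum Y_jx^j$ denotes the polynomial $s^2C/C(0)$, then
\begin{equation}
A_0=\frac{\cJ}{\sqrt{C(0)}},\qquad A_k=-\sum_{j=1}^k\Big(1-\frac{j}{2k}\Big)Y_jA_{k-j}.\label{rec}
\end{equation}
The $B_k$ obey the same recursion with $f^2C/C(0)$, starting from $B_0=\gamma/\sqrt{C(0)}$.

By Eq.~(\ref{order}), both series converge for $|x|<x_3$, which includes the whole orbit. Their coefficients are positive. Indeed, $j$ times the coefficient of $x^j$ in $\ln A$ and in $\ln B$ is, respectively,
\[
\tfrac12\sum_{i=3}^5x_i^{-j}+g^j+(-g)^j,\qquad
\tfrac12\sum_{i=3}^5x_i^{-j}+x_h^{-j}+x_c^{-j}+(-x_h-x_c)^{-j},
\]
and both are positive by Eq.~(\ref{order}).

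Next we use $(1+e\cos v)^k=\sum_{n=0}^kh_{kn}\cos nv$, where
\begin{equation}
h_{kn}=(2-\delta_{n0})\sum_{0\le i\le (k-n)/2}\frac{k!\,(e/2)^{n+2i}}{i!\,(n+i)!\,(k-n-2i)!},
\end{equation}
and define
\begin{equation}
\alpha_n=\sum_{k\ge n}\frac{A_kh_{kn}}{p^k},\qquad \beta_n=\sum_{k\ge n}\frac{B_{k+2}h_{kn}}{p^k}.\label{ab}
\end{equation}
All terms are nonnegative, so the rearrangement is allowed. Starting at the periastron, we obtain
\begin{equation}
\phi=\alpha_0v+\sum_{n\ge1}\frac{\alpha_n}{n}\sin nv .
\end{equation}
For the time we use $dv=\sqrt{a_\rho p}\;x\,du$ in the terms with $B_0$ and $B_1$. Equation~(\ref{C}) gives $a_\rho B_0+B_1=mB_0(3-2\gamma^2)/(1-\gamma^2)$, and therefore
\begin{equation}
t=\frac{T_0}{2\pi}u-\frac{\gamma a_\rho e}{\sqrt{1-\gamma^2}}\sin u+\beta_0v+\sum_{n\ge1}\frac{\beta_n}{n}\sin nv,\qquad
T_0=\frac{2\pi m\gamma(3-2\gamma^2)}{(1-\gamma^2)^{3/2}} .\label{T0}
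\end{equation}
In particular, $\Phi=2\pi\alpha_0$ and $T=T_0+2\pi\beta_0$.

Suppose that only the $A_k$ and $B_k$ with $k\le N$ are kept, where $N\ge1$. By positivity, for any $x_*\in(x_2,x_3)$ the errors obey
\begin{equation}
|\delta\phi|\le|v|\,A(x_*)\Big(\frac{x_2}{x_*}\Big)^{N+1},\qquad
|\delta t|\le|v|\,\frac{B(x_*)}{x_*^2}\Big(\frac{x_2}{x_*}\Big)^{N-1}.\label{err}
\end{equation}
In the PN limit $x$ is of the order $m/\cJ^2$, while $x_3,x_4,x_5$ tend to the zeros of $f$. This truncation is thus accurate to the $N$th PN order.

\subsection{The periastron advance and the period}

We now express $\Phi$ and $T$ directly through $\cE$ and $\cJ$. In this subsection we assume $\cJ>g$ and
\begin{equation}
|\varepsilon|+\frac{4m}{\cJ}\Big(1-\frac{g^2}{\cJ^2}\Big)^{-3/2}<1 .\label{dom}
\end{equation}
Write
\begin{equation}
U=-\cJ^2w^2(1-X),\qquad X=\frac{\varepsilon+\mu(1+\cJ^2w^2)}{\cJ^2w^2}.
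\end{equation}
On the circle $|w|=1/\cJ$, the sum of the absolute values of the terms in the expansion of $X$ is at most the left side of Eq.~(\ref{dom}). By Rouch\'e's theorem, $U$ has exactly two zeros inside the circle. They are real by Eq.~(\ref{order}), and positive because $U<0$ for $w\le0$. Hence they are $w_1$ and $w_2$. Also $|\mu|<1/2$ in the disc, so $f$ has no zero there.

The loop around $[w_1,w_2]$ in $\Phi=\oint\cJ\,dw/\sqrt U$ can therefore be moved to the circle, on which $\sqrt U=i\cJ w\sqrt{1-X}$. It follows that $\Phi/2\pi$ is the constant term of the absolutely convergent series $\sum_j4^{-j}\binom{2j}{j}X^j$. In $X^j$, take the term with $\mu^{2\nu}$, the $k$th term of $(1+\cJ^2w^2)^{2\nu}$ and the $l$th term of $(1+qw^2)^{-3\nu}$. The product is constant in $w$ when $j=\nu+k+l$, and odd powers of $\mu$ give no constant term. With $n=\nu+l$ we find
\begin{align}
\Phi&=2\pi\Big[1+\sum_{n\ge1}\frac{\Phi_n(\varepsilon)}{\cJ^{2n}}\Big],\label{Phi}\\
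\Phi_n&=\sum_{\nu=1}^n\sum_{k=0}^{2\nu}\frac{(2m)^{2\nu}q^{n-\nu}}{4^{n+k}}
\binom{-3\nu}{n-\nu}\binom{2\nu}{k}\binom{n+k}{2\nu}\binom{2n+2k}{n+k}\varepsilon^{n+k-2\nu}.\label{Phin}
\end{align}
Terms with $n+k<2\nu$ vanish.

For $T$, the deformation crosses the double pole at $w=0$, where $\sqrt U=-i\sqrt{-U}$. The pole contributes
\[
2\pi\gamma\,\frac{d}{dw}\big[f^{-1}(-U)^{-1/2}\big]_{w=0}=T_0 .
\]
The remaining integral over the circle, $T_c$, is a convergent power series in $1/\cJ$ with no constant term. Differentiating the integrands in Eq.~(\ref{geo}) gives $\partial_\cJ T_c=-\partial_\gamma\Phi$. Hence
\begin{equation}
T=T_0+4\pi\gamma\sum_{n\ge1}\frac{\Phi_n'(\varepsilon)}{(2n-1)\,\cJ^{2n-1}} .\label{T}
\end{equation}

A term $\varepsilon^i$ of $\Phi_n$ is of the PN order $n+i$ in both series. With $\hat g=g/m$ and $h=\cJ/m$, the results through the 4PN order are
\begin{align}
\frac{\Phi}{2\pi}={}&1+\frac1{h^2}\Big(3+\frac{15}{4}\varepsilon\Big)
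+\frac1{h^4}\Big[\frac{105}{4}+\frac{315}{4}\varepsilon+\frac{3465}{64}\varepsilon^2-\hat g^2\Big(\frac92+\frac{45}{2}\varepsilon+\frac{315}{16}\varepsilon^2\Big)\Big]\nn\\
&+\frac1{h^6}\Big[\frac{1155}{4}+\frac{45045}{32}\varepsilon-\hat g^2\Big(105+\frac{2835}{4}\varepsilon\Big)+\frac{45}{2}\hat g^4\varepsilon\Big]\nn\\
&+\frac1{h^8}\Big[\frac{225225}{64}-\frac{31185}{16}\hat g^2+\frac{735}{8}\hat g^4\Big],\label{Phi4}\\
\frac{T-T_0}{2\pi m\gamma}={}&\frac{15}{2h}+\frac1{h^3}\Big[\frac{105}{2}+\frac{1155}{16}\varepsilon-\hat g^2\Big(15+\frac{105}{4}\varepsilon\Big)\Big]\nn\\
&+\frac1{h^5}\Big[\frac{9009}{16}-\frac{567}{2}\hat g^2+9\hat g^4\Big].\label{T4}
\end{align}
With $\varepsilon=2\cE+\cE^2$, these reduce at the 2PN order to the advance and the period of Ref.~\cite{LYL}. For $g=0$ the coefficients in Eq.~(\ref{Phi4}) agree with the Schwarzschild ones in Ref.~\cite{Bini}.

\section{The effect of the magnetic charge on every bound orbit}\label{sec:4}

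We now drop the restriction (\ref{dom}) and allow the black hole to rotate.

\subsection{The orbits of the rotating black hole}

The rotating Bardeen metric~\cite{Bambi} is the Kerr metric in Boyer--Lindquist coordinates with $m$ replaced by $mr^3/(r^2+q)^{3/2}$. We take the spin parameter $a\ge0$ and assume that a horizon exists. Only the function $\Delta(r)$ differs from Kerr, so Carter's separation~\cite{Carter} applies. Let $L$ be the axial angular momentum and $Q$ the Carter constant, and put
\begin{gather}
K=Q+(L-a\gamma)^2,\qquad b=a(a\gamma-L),\qquad \ell^2=L^2+Q+a^2(1-\gamma^2),\nn\\
D=\Delta/r^2=1+a^2w^2-\mu .
\end{gather}
In the Mino time~\cite{Mino}, defined by $d\lambda=d\tau_{\rm proper}/(r^2+a^2\cos^2\theta)$, the equations of motion are
\begin{align}
\Big(\frac{dw}{d\lambda}\Big)^2&=U=(\gamma+bw^2)^2-D\,(1+Kw^2),\label{Urot}\\
\Big(\frac{d\theta}{d\lambda}\Big)^2&=Q-\cos^2\theta\Big[a^2(1-\gamma^2)+\frac{L^2}{\sin^2\theta}\Big],\label{theta}\\
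\frac{dt}{d\lambda}&=\gamma(r^2+a^2\cos^2\theta)+\frac{\mu(\gamma+bw^2)}{w^2D},\\
\frac{d\phi}{d\lambda}&=\frac{a(\gamma+bw^2)}{D}-a\gamma+\frac{L}{\sin^2\theta}.
\end{align}
Bound orbits are defined as in Sec.~\ref{sec:2}. Equation~(\ref{theta}) implies $Q\ge0$. We also have $\gamma+bw^2>0$ along the orbit. This quantity is $w^2$ times the energy associated with the vector $(r^2+a^2)\partial_t+a\partial_\phi$, which is future timelike outside the horizon.

The polar motion does not involve $q$. Let $\Upsilon_\theta$ be its Mino frequency and $\langle\cdot\rangle$ the average over it. The Mino time, polar phase, proper time, coordinate time and azimuth per radial cycle are, on average~\cite{Drasco},
\begin{gather}
\Lambda=\oint\frac{dw}{\sqrt U},\qquad \Psi=\Upsilon_\theta\Lambda,\qquad
\tau=\oint\frac{dw}{w^2\sqrt U}+a^2\langle\cos^2\theta\rangle\Lambda,\nn\\
T=\gamma\tau+\oint\frac{\mu(\gamma+bw^2)}{w^2D}\frac{dw}{\sqrt U},\qquad
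\Phi=\Big(\Big\langle\frac{L}{\sin^2\theta}\Big\rangle-a\gamma\Big)\Lambda+a\oint\frac{\gamma+bw^2}{D}\frac{dw}{\sqrt U}.\label{periods}
\end{gather}
Here $\Psi/2\pi$ is the ratio of the polar to the radial frequency. The integrals run along a thin complex loop around $[w_1,w_2]$. For $a=Q=0$ and $L=\cJ$ we recover Sec.~\ref{sec:2}, with $\Psi=\Phi$. We shall determine the signs of all the $q$-derivatives of these quantities at fixed $m,a,\gamma,L,Q$.

\subsection{The zeros of $U$ and $D$}

Let $g>0$, and in this subsection measure lengths in units of $g$, so that $s=1-x^2$. With $\kappa=K-q$, Eq.~(\ref{Urot}) reads
\begin{equation}
U=2mx(1+\kappa x^2)-(1-\gamma^2)-\frac{\ell^2x^2}{s}-\frac{a^2Qx^4}{s^2}.\label{Ux}
\end{equation}
At the outer horizon $x_h$ we have $U\ge0$, while $U<0$ just beyond $x_2$. If $\kappa\le0$, then $U$ would be concave on $(0,1)$, which is a contradiction. Thus $\kappa>0$. This forces $\ell^2>0$, and so $U\to-\infty$ as $x\to1$. Counting multiplicity, $U$ therefore has two further zeros $x_3\le x_4$ in $(x_2,1)$. Likewise $D$ is positive near both ends of $(0,1)$, so it has two zeros $x_h\le x_c$ there.

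Both $U/(1+Kw^2)$ and $-D$ have the form
\begin{equation}
Y(x)=2mx(1-x^2)-H_0-\frac{H_1x^2}{1-x^2}-\frac{H_2x^2}{1+\kappa x^2},\qquad H_0>0,\quad H_1,H_2\ge0 .\label{Y}
\end{equation}
The constants $(H_0,H_1,H_2)$ are $(1-\gamma^2,\,a^2Q/K,\,(K\gamma-b)^2/K)$ in the first case and $(1,a^2,0)$ in the second. We draw three conclusions.

(i) Let $\xi\le\eta$ be the pair $x_3,x_4$ or the pair $x_h,x_c$. The subtracted terms in Eq.~(\ref{Y}) are nondecreasing on $(0,1)$. So $\xi(1-\xi^2)\le\eta(1-\eta^2)$, or $1-3\xi^2\ge0$ for a double zero. In both cases $\xi^2+\xi\eta+\eta^2\le1$, whence
\begin{equation}
(\xi+\eta)/2\le1/\sqrt3 .\label{mean}
\end{equation}

(ii) $Y$ has no zero with ${\rm Re}\,x<0$ and $|x|<1$. In that half-disc, $1/x$, $1/x-x$ and $1/x+\kappa x$ have negative real parts. Consequently
\begin{equation}
{\rm Re}\,\frac Yx={\rm Re}\Big[2m(1-x^2)-\frac{H_0}{x}-\frac{H_1}{1/x-x}-\frac{H_2}{1/x+\kappa x}\Big]>0 .
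\end{equation}

(iii) Let $\Pi$ be the polynomial $s^2U$, of degree seven, or the polynomial $-sD$, of degree five. Its leading coefficient is positive and $\Pi(0)<0$, so the product of its roots is positive. Furthermore $\Pi(1)=\Pi(-1)\le0$, the common value being $-a^2Q$ or $-a^2$. Three roots remain besides those already found. One of them is real, $z_0\ge1$. We claim that the other two satisfy
\begin{equation}
{\rm Re}\,z_i<0,\qquad |z_i|\ge1\qquad(i=1,2).\label{zi}
\end{equation}
Since $z_1z_2>0$, they are complex conjugates or are real with the same sign. If $\Pi(-1)=0$, one of them is $-1$ and both are negative. If $\Pi(-1)<0$ and both had nonnegative real part, then every root $z$ would satisfy $|1+z|\ge|1-z|$, strictly for the positive roots. This would give $|\Pi(-1)|>|\Pi(1)|$, which is false. Hence ${\rm Re}\,z_i<0$, and (ii) gives $|z_i|\ge1$.

Now define
\begin{equation}
\Xi=S/U,\qquad \Xi_h=s/D,\qquad S=(x-x_1)(x_2-x).
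\end{equation}
Each of $\Xi$ and $\Xi_h$ is a positive constant times
\[
\frac{(1-x^2)^2}{(\xi-x)(\eta-x)(z_0-x)(x-z_1)(x-z_2)} .
\]
For $j\ge1$, the $j$th derivative of the logarithm of this function, divided by $(j-1)!$, is
\begin{equation}
\frac1{(\xi-x)^j}+\frac1{(\eta-x)^j}+\sum_{i=0}^2\frac1{(z_i-x)^j}-\frac2{(1-x)^j}-\frac{2(-1)^j}{(1+x)^j}.\label{logder}
\end{equation}
Let $0\le x<\xi$. By convexity and Eq.~(\ref{mean}), the first two terms add up to at least $2(1/\sqrt3-x)^{-j}\ge2\cdot3^{j/2}(1-x)^{-j}$. The $z_0$ term is positive. By Eq.~(\ref{zi}), the $z_1$ and $z_2$ terms add up to at least $-2$. Therefore the expression (\ref{logder}) exceeds
\begin{equation}
2\Big[\frac{3^{j/2}-1}{(1-x)^j}-1-\frac{(-1)^j}{(1+x)^j}\Big].
\end{equation}
For $j\ge2$ the bracket is nonnegative because $3^{j/2}-1\ge2$. For $j=1$ it equals $(\sqrt3-1)/(1-x)-x/(1+x)$, which is positive.

Thus $\ln\Xi$ and $\ln\Xi_h$ have positive derivatives of every order $j\ge1$ on $[x_1,x_2]$. It follows that \emph{every positive power of $\Xi$ or $\Xi_h$ has all its derivatives positive on $[x_1,x_2]$}.

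The same conclusion holds for $g=0$. In that case the concavity argument gives $K>0$, and $U$ is a cubic or a quartic whose remaining zeros are real and lie beyond $x_2$. The zeros of $D$ also lie beyond $x_2$. So $\Xi$ and $\Xi_h$ are positive multiples of products of factors $1/(z-x)$ with $z>x_2$.

\subsection{The derivatives with respect to the charge}

We call a function of $x$ \emph{absolutely monotone} if it and all its derivatives are nonnegative on $[x_1,x_2]$. Sums and products of such functions are absolutely monotone. So are $x$, $1+\kappa x^2$, the negative powers of $s$, and the positive powers of $\Xi$ and $\Xi_h$.

We need one integral formula. Write $S=d^2-(x-\bar x)^2$, and let $F$ be analytic near $[x_1,x_2]$. Then $\oint FS^{-1/2}dx=2\int_0^\pi F\,dv$, where $x=\bar x+d\cos v$. An integration by parts shows that
\[
\frac{\partial}{\partial(d^2)}\int_0^\pi F\sin^{2k}\!v\,dv=\frac1{2(2k+1)}\int_0^\pi F''\sin^{2k+2}\!v\,dv .
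\]
Differentiating $k$ times with respect to $d^2$, with the loop held fixed, we obtain
\begin{equation}
(-1)^k\oint\frac{F\,dx}{S^{k+1/2}}=\frac{2}{[(2k-1)!!]^2}\int_0^\pi F^{(2k)}(\bar x+d\cos v)\,\sin^{2k}\!v\,dv .\label{key}
\end{equation}
This holds for all $k\ge0$, with $(-1)!!=1$, and also for $d=0$. The right side is nonnegative when $F$ is absolutely monotone.

The derivatives with respect to $q$ are taken at fixed $w$, on a fixed loop, and the variable $x$ is substituted afterwards. All the $q$-dependence enters through $\mu$. For $j\ge1$, with $(3/2)_j$ the rising factorial,
\begin{align}
(-\partial_q)^j\mu&=2m(3/2)_j\,x^{2j+1}s,\nn\\
(-\partial_q)^jU&=(-\partial_q)^j\big[\mu(1+Kw^2)\big]=2m(3/2)_j\,x^{2j+1}(1+\kappa x^2).\label{dmu}
\end{align}
The chain rule then gives, for $n\ge1$,
\begin{align}
(-\partial_q)^nU^{-1/2}&=\sum_{k=1}^nc_{nk}\,x^{2n+k}(1+\kappa x^2)^k\,(-1)^kU^{-k-1/2},\label{dU1}\\
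(-\partial_q)^nU^{1/2}&=\sum_{k=1}^nc'_{nk}\,x^{2n+k}(1+\kappa x^2)^k\,(-1)^{k-1}U^{-k+1/2},\label{dU2}\\
(-\partial_q)^nD^{-1}&=D^{-1}\sum_{k=1}^nc''_{nk}\,x^{2n+k}\,\Xi_h^k ,\label{dD}
\end{align}
where all the constants are positive. The change of variable is
\begin{equation}
w^{-2i}\,U^{-k-1/2}\,dw=x^{-2i}s^{i-3/2}\,\Xi^{k+1/2}\,S^{-k-1/2}\,dx\qquad(i=0,1).\label{meas}
\end{equation}

\emph{The quantities $\Lambda$, $\Psi$ and $\tau$.} By Eqs.~(\ref{dU1}) and (\ref{meas}), the derivative $(-\partial_q)^n\oint w^{-2i}U^{-1/2}dw$ is a positive combination of the integrals (\ref{key}) with
\[
F=x^{2n+k-2i}\,(1+\kappa x^2)^k\,s^{i-3/2}\,\Xi^{k+1/2},\qquad 1\le k\le n .
\]
The exponent of $x$ is at least one. All factors are positive and absolutely monotone, and the last has strictly positive derivatives. So $F^{(2k)}>0$, and $(-\partial_q)^n$ of $\Lambda$, $\Psi$ and $\tau$ is strictly positive.

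\emph{A class of weights.} Let $W$ be a polynomial with nonnegative coefficients in
\begin{equation}
w^2,\qquad \mu(1+Kw^2),\qquad \frac1D,\qquad \frac\mu D,\qquad\text{and, if }b\le0,\quad\frac1{\gamma+bw^2}.\label{blocks}
\end{equation}
The first four equal $x^2/s$, $2mx(1+\kappa x^2)$, $\Xi_h/s$ and $2mx\,\Xi_h$, so they are absolutely monotone. The last is a geometric series in $|b|w^2/\gamma<1$, so it is absolutely monotone too. For $j\ge1$, the derivative $(-\partial_q)^j$ of each of them is $x^3$ times an absolutely monotone function. This follows from Eqs.~(\ref{dmu}) and (\ref{dD}), together with $\mu/D=(1+a^2w^2)/D-1$. We claim that
\begin{equation}
(-\partial_q)^n\oint w^{-2i}\,W\,U^{\pm1/2}\,dw\ge0\qquad(n\ge1,\ i=0,1).\label{class}
\end{equation}
To see this, apply the Leibniz rule. Each term contains at least one derivative, hence a factor $x^3$, which absorbs $x^{-2i}$ in Eq.~(\ref{meas}). A term in which $U^{1/2}$ is left undifferentiated is the ordinary integral of a nonnegative function. By Eqs.~(\ref{dU1})--(\ref{meas}), every other term has the form (\ref{key}) with an absolutely monotone $F$. This proves the claim.

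\emph{The quantities $T$ and $\Phi$.} If $b\ge0$, the integral in $T$ has the form (\ref{class}) with $i=1$ and $W=(\gamma+bw^2)\mu/D$. If $b\le0$, we use Eq.~(\ref{Urot}) in the form
\begin{equation}
\frac{\gamma+bw^2}{D}=\frac{1+Kw^2}{\gamma+bw^2}+\frac{U}{(\gamma+bw^2)D}.
\end{equation}
This splits each of the integrals in $T$ and $\Phi$ into two integrals of the form (\ref{class}), one with $U^{-1/2}$ and one with $U^{1/2}$. In either case $(-\partial_q)^nT\ge\gamma(-\partial_q)^n\tau>0$. Finally, if $L>a\gamma$, then $b\le0$ and the coefficient of $\Lambda$ in $\Phi$ is positive. Hence $(-\partial_q)^n\Phi>0$ as well.

\section{Summary}\label{sec:5}

Every bound orbit outside the static Bardeen black hole is described exactly by
\begin{align}
&\sqrt{r^2+g^2}=a_\rho(1-e\cos u),\qquad v=2\arctan\Big(\sqrt{\frac{1+e}{1-e}}\tan\frac u2\Big),\nn\\
&\frac{2\pi}{\Phi}\,\phi=v+\sum_{n\ge1}\frac{\alpha_n}{n\alpha_0}\sin nv,\nn\\
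&\frac{2\pi}{T}\,t=u-e_t\sin u+\frac{2\pi}{T}\Big[\beta_0(v-u)+\sum_{n\ge1}\frac{\beta_n}{n}\sin nv\Big],\nn
\end{align}
where
\[
\Phi=2\pi\alpha_0,\qquad T=T_0+2\pi\beta_0,\qquad e_t=\frac{2\pi\gamma\,a_\rho e}{T\sqrt{1-\gamma^2}} .
\]
The elements and coefficients are given by Eqs.~(\ref{elements}), (\ref{rec}), (\ref{ab}) and (\ref{T0}), and the truncation error by Eq.~(\ref{err}).

Equations~(\ref{Phi})--(\ref{T}) give $\Phi$ and $T$ at every PN order, and they converge under the sufficient condition (\ref{dom}). The independence of the period from the charge, found at the 2PN order in Ref.~\cite{LYL}, ends at the 3PN order. The leading change is
\begin{equation}
T-T\big|_{g=0}\simeq-\frac{30\pi m^2g^2}{\cJ^3},\qquad
\frac{T-T|_{g=0}}{T}\simeq-\frac{15\,mg^2(-2\cE)^{3/2}}{\cJ^3}.
\end{equation}

The sign of this effect is the same for all bound orbits, as Sec.~\ref{sec:4} has shown.

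\medskip
\noindent\textbf{Theorem.} \emph{Consider any bound orbit outside a static or rotating Bardeen black hole. Let $I$ be the coordinate period $T$, the proper period $\tau$, the Mino period $\Lambda$ or the polar phase $\Psi$ per radial cycle. Then, at fixed $m,a,\gamma,L,Q$,
\begin{equation}
(-1)^n\frac{\partial^nI}{\partial(g^2)^n}>0\qquad\text{for all }n\ge1 .\label{main}
\end{equation}
The same holds for the azimuth $\Phi$ if $L>a\gamma$. In particular, it holds for the periastron advance $\Phi-2\pi$ of every bound orbit of the static black hole.}
\medskip

The theorem yields rigorous bounds. Take any bound Schwarzschild or Kerr orbit and increase $g$ at fixed constants of motion. Since $U$ decreases pointwise, the barrier beyond the periastron remains and the turning points approach each other. The orbit thus persists until they merge or the horizon disappears. Throughout this range, Taylor's theorem and Eq.~(\ref{main}) give, for $g>0$ and every $N\ge0$,
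\begin{equation}
(-1)^{N+1}\Big[I(g^2)-\sum_{n=0}^N\frac{I^{(n)}(0)}{n!}\,g^{2n}\Big]>0 .
\end{equation}
Successive truncations in $g^2$ are therefore alternately upper and lower bounds, however strong the field. The first two are $I(0)+g^2I'(0)<I(g^2)<I(0)$.

These comparisons are made at fixed constants of motion, as in Ref.~\cite{LYL}, and not at fixed orbital size. We have not determined the sign for the azimuth $\Phi$ of a rotating black hole when $L\le a\gamma$. For those orbits the theorem covers the precession measured by $\Psi$ and the three periods.

\end{document}
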